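# Beyond one third in Dirac's problem on spanned lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every non-collinear set of $n$ points in the real plane contains a point on more than $0.336\,n+0.9$ of the lines it spans. The best previous bound, $n/3+1$, follows from Langer's inequality and is sharp in the complex plane. We also improve the best known constants in the incidence bound and in Beck's theorem. The main new step shows that each line with $k\ge7$ points forces a loss of order $k^2$ in Langer's inequality or in Melchior's inequality.

## 1. Introduction

Let $P$ be a non-collinear set of $n$ points in $\mathbb R^2$. For $k\ge2$, let $t_k$ be the number of lines containing exactly $k$ points of $P$. Write
$$L=\sum_k t_k,\qquad I=\sum_k k\,t_k$$
for the numbers of spanned lines and of incidences. The *degree* of a point of $P$ is the number of spanned lines through it. Let $\Delta$ be the maximum degree and $\ell$ the maximum number of collinear points.

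### Previous results

Dirac [6] conjectured that $\Delta\ge n/2-O(1)$. Beck [4] and Szemerédi and Trotter [18] proved a linear lower bound. Payne and Wood [15] proved $\Delta\ge n/37$, and Pham and Phi [16] proved $\Delta\ge n/26+2$. Han [8] then obtained
$$\Delta\ge n/3+1.$$
This follows from Langer's inequality [11], which states that $I\ge n^2/3+n$ when $\ell\le 2n/3$. From the same inequality, de Zeeuw [20] obtained $L\ge n(n-\ell)/9$, improving the constant $1/98$ of [15].

To my knowledge these are the best known leading constants. Kroeker and Lund [10] recently extended Han's bound to higher dimensions, and their bound in the plane is again $n/3+1$. The bounds of Han and Langer hold in $\mathbb C^2$, where they are attained for infinitely many $n$. Any improvement must therefore use the real numbers. Panov [14] classified the real configurations in which every degree equals $n/3+1$. De Zeeuw [20] raised the question of improving the constants over $\mathbb R$.

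### New results

**Theorem 1.** *Every non-collinear set of $n$ points in $\mathbb R^2$ satisfies*
$$\Delta>cn+0.9,\qquad\text{where } c=\frac{5\sqrt{39}-3}{84}=0.33601\ldots$$

The proof rests on the following inequality, which fails in $\mathbb C^2$ for large Fermat configurations.

**Theorem 2.** *If $n\ge6$ and $\ell<2n/3$, then*
$$12\,I+168\,L\ \ge\ 23n^2+57n+222 .$$

It also improves the best known versions of the other two theorems of Payne and Wood.

**Corollary 3.**

1. *If $\ell<2n/3$, then $I\ge\left(\frac13+\frac1{540}\right)n^2$.*
2. *For every $\ell$, we have $L\ge\frac{23}{204}\,n(n-\ell)$. Here $\frac{23}{204}=\frac19+\frac1{612}$.*

The numerical gains are small, and Dirac's conjecture remains open. Theorem 1 does show that the real and complex problems have different leading constants.

### Outline

Put
$$\sigma=I-\frac{n^2}{3}-n,\qquad M=3L-I-3,\qquad R=\sum_{k\ge7}(k-3)(k-6)\,t_k .$$
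Here $\sigma$ is the slack in Langer's inequality, and $M$ is the slack in Melchior's inequality [13].

In Section 2 we write $\sigma$ and $M$ as sums of nonnegative local terms in the dual arrangement of great circles. We also show that $R$ is at least about $n^2/9$ when $\sigma$ is small. Sections 3 and 4 prove the main estimate $R\le20(\sigma+M)$. This gives a self-contained proof of Theorem 2. In Section 5 we combine Theorem 2 with published inequalities of Abe and Yoshinaga.

## 2. The dual arrangement

Lift the points $(x_i,y_i)$ of $P$ to the vectors $p_i=(x_i,y_i,1)$. Apply an invertible linear map, to be chosen in Lemma 4, and normalise to obtain unit vectors $u_1,\dots,u_n$.

The great circles $u_i^\perp\cap S^2$, called simply *circles*, divide the sphere into vertices, edges and faces. A spanned line with $k$ points corresponds to two antipodal vertices, each lying on exactly $k$ circles. We call $k=k(v)$ the *multiplicity* of such a vertex $v$. Since $P$ is not collinear, every face $F$ is a convex spherical polygon with $|F|\ge3$ sides, and every circle has at least four edges.

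There are $2L$ vertices and $2I$ edges. By Euler's formula there are $2f$ faces, where
$$f=I-L+1 .$$
Hence
$$\sum_F(|F|-3)=4I-6f=2M. \tag{1}$$
In particular $M\ge0$, which is Melchior's inequality.

If the circles through $v$ have tangent directions $\theta_1,\dots,\theta_k\in\mathbb R/\pi\mathbb Z$, define
$$s(v)=\Big|\sum_{j=1}^k e^{2\mathrm i\theta_j}\Big|^2 .$$

The next lemma uses the radial isotropic position of Barthe [3] and Forster [7]. It is de Borbon and Panov's elementary proof of Langer's inequality (see [10, §3.2]), with the error term retained.

**Lemma 4.** *If $\ell<2n/3$, the linear map can be chosen so that*
$$\sum_v s(v)=2\sigma. \tag{2}$$
*In particular, $\sigma\ge0$.*

*Proof.* Note that $n>3$. Consider $\Phi(A)=\sum_i\log(p_i^TAp_i)$ on positive definite symmetric matrices $A$ of determinant $1$. Let $A$ have eigenvalues $e^{a_1}\ge e^{a_2}\ge e^{a_3}$ and orthonormal eigenvectors $b_1,b_2,b_3$.

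At most $\ell$ of the $p_i$ are orthogonal to $b_1$, and at most one is parallel to $b_3$. By compactness of the orthogonal group, there is $\kappa>0$, independent of $A$, such that:

- $p_i^TAp_i\ge\kappa e^{a_1}$ for at least $n-\ell$ indices;
- $p_i^TAp_i\ge\kappa e^{a_2}$ for at least $n-1$ indices;
- $p_i^TAp_i\ge\kappa e^{a_3}$ for all indices.

Using $a_1+a_2+a_3=0$, we get
$$\Phi(A)-n\log\kappa\ \ge\ (n-\ell)a_1+(\ell-1)a_2+a_3=\Big(\frac{2n}3-\ell\Big)(a_1-a_2)+\Big(\frac n3-1\Big)(a_2-a_3).$$
Both coefficients are positive, so $\Phi$ attains its minimum at some $A$. Take $u_i=A^{1/2}p_i/|A^{1/2}p_i|$.

Stationarity gives $\sum_i u_i^TXu_i=0$ for every traceless symmetric $X$. Thus $\sum_iu_iu_i^T=\frac n3\mathrm{Id}$, and so $\sum_{i,j}\langle u_i,u_j\rangle^2=n^2/3$.

Expanding the square shows that $s(v)=k(v)+\sum(2\langle u_i,u_j\rangle^2-1)$, where the sum is over ordered pairs of distinct circles through $v$. Two circles meet at exactly two vertices. Therefore
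$$\frac12\sum_v s(v)=I+2\Big(\frac{n^2}3-n\Big)-n(n-1)=\sigma. \qquad\square$$

**From now until the end of Section 4, assume $n\ge6$ and $\ell<2n/3$, and fix the arrangement given by Lemma 4.**

The next lemma counts ordinary vertices, in the spirit of Kelly and Moser [9] and Shnurnikov [17].

**Lemma 5.** $\displaystyle R\ge n^2-n-\frac83I+\frac43M+18.$

*Proof.* Call an edge *bare* if both its endpoints have multiplicity $2$. We claim:

- no bare edge is a side of two triangles;
- no quadrilateral has two opposite bare sides that are both sides of triangles.

Suppose one of these configurations occurs. In each of the two triangles, the two sides other than the given bare edge lie on the same two circles $A$ and $B$. The two apexes $w,w'\in A\cap B$ are joined along $A$ by a path of two or three edges, whose inner vertices have multiplicity $2$.

Since $A$ has at least four edges, $w'\ne w$. So $w'=-w$ and the path is a half circle. Every circle that misses $w$ crosses this path at an inner vertex. Hence $k(w)\ge n-2\ge2n/3$, a contradiction. This proves the claim.

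Give each face one unit for each of its corners of multiplicity $2$. The total is $8t_2$. Let each triangle pass one unit across each of its bare sides. By the claim, a triangle now holds at most $1$ unit and a quadrilateral at most $6$. Any other face holds at most $2|F|$. So every face holds at most $1+5(|F|-3)$ units, and (1) gives
$$4t_2\le f+5M .$$

The quantity $(k-3)(k-6)=k(k-1)-8k+18$ equals $4$ for $k=2$ and is nonpositive for $3\le k\le6$. Since $\sum_k k(k-1)t_k=n(n-1)$,
$$R\ge n(n-1)-8I+18L-4t_2 .$$
Now use $18L=6I+6M+18$, $\ 4t_2\le f+5M$ and $f=(2I-M)/3$. $\square$

## 3. An inequality at a single vertex

Put
$$\tau=\frac{3\pi}{10},\qquad g(x)=1-\frac x\tau,\qquad g_+(x)=\max\{g(x),0\}.$$

**Lemma 6.** *For $0\le x\le\tau$ we have $2\cos x-1\ge\sqrt{g(x)}$.*

*Proof.* The left side is positive, so it suffices to show that $G(x)=(2\cos x-1)^2-g(x)$ is nonnegative.

The function $G''(x)=8+4\cos x-16\cos^2x$ is increasing on $[0,\tau]$. It has a single zero $x_0$ there, and $x_0<\pi/4$. Moreover
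$$G(\pi/4)=\tfrac{17}6-2\sqrt2>0.0049,\qquad G'(\pi/4)=\tfrac{10}{3\pi}+2\sqrt2-4\in(-0.12,0),\qquad G''(\pi/4)=2\sqrt2 .$$

On $[\pi/4,\tau]$, Taylor's theorem gives $G\ge0.0049-0.12^2/(4\sqrt2)>0$. On $[x_0,\pi/4]$, $G$ is convex and $G'(\pi/4)<0$, so $G\ge G(\pi/4)>0$. On $[0,x_0]$, $G$ is concave with $G(0)=0$ and $G(x_0)>0$, so $G\ge0$. $\square$

The directions of the $k$ circles through a vertex $v$ cut $\mathbb R/\pi\mathbb Z$ into $k$ *gaps* of total length $\pi$. For a circle $C$ through $v$, define
$$\delta(v,C)=\pi-(\text{sum of the two gaps adjacent to }C),\qquad \eta(v)=\pi-(\text{largest gap}).$$
Thus all $k$ directions lie in an arc of length $\eta(v)$. The $k-1$ directions other than that of $C$ lie in an arc of length $\delta(v,C)$.

Call $v$ *rich* if $k(v)\ge7$. Define
$$h(v,C)=\begin{cases} g_+(\delta(v,C)) & \text{if $v$ is not rich,}\\[2pt] \max\{g(\delta(v,C))+\tfrac14,\ 0\} & \text{if $v$ is rich.}\end{cases}$$

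**Lemma 7.** *Every vertex $v$ of multiplicity $k$ satisfies*
$$(k-2)\sum_{C\ni v}h(v,C)+\frac43\,k\,g_+(2\eta(v))\le s(v).$$

*Proof.* If $m$ directions lie in an arc of length $x\le\pi/2$, the sum of the corresponding numbers $e^{2\mathrm i\theta}$ has modulus at least $m\cos x$. We use this repeatedly.

Call $C$ *active* if $h(v,C)>0$. If $k\ge3$, at most two circles are active:

- For $k=3$, the three numbers $\delta(v,C)$ sum to $\pi>3\tau$.
- For $k\ge4$, the two gaps adjacent to an active circle sum to more than $\pi-\frac54\tau>\pi/2$. So any two active circles share a gap, and three circles cannot do so pairwise.

Suppose first that $\eta(v)<\tau/2$. Then $s(v)\ge k^2\cos^2(\tau/2)\ge0.79k^2$. The left side is at most $\frac52(k-2)+\frac43k$. This suffices, because $0.79k^2-\frac{23}6k+5$ has negative discriminant.

Now suppose $\eta(v)\ge\tau/2$, so that the second term on the left vanishes. We may assume that $k\ge3$ and that some circle is active. With $\delta=\min_C\delta(v,C)$,
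$$\sqrt{s(v)}\ge(k-1)\cos\delta-1. \tag{3}$$

*Case $3\le k\le6$.* By (3) and Lemma 6,
$$\sqrt{s(v)}\ge(k-2)(2\cos\delta-1)\ge(k-2)\sqrt{g(\delta)} .$$
This suffices if $k\ge4$, or if only one circle is active.

It remains to treat $k=3$ with two gaps $\delta_1,\delta_2<\tau$. Lemma 6 gives $\cos2\delta_j=2\cos^2\delta_j-1\ge-\frac12+\sqrt{g(\delta_j)}$. Measuring directions from the circle between these two gaps, we get
$$\sqrt{s(v)}\ge1+\cos2\delta_1+\cos2\delta_2\ge\sqrt{g(\delta_1)}+\sqrt{g(\delta_2)} .$$
Hence $s(v)\ge g(\delta_1)+g(\delta_2)$, as required.

*Case $k\ge7$.* Here $0\le\delta<3\pi/8$. Put $h=\frac54-\delta/\tau$. The inequality $6\cos\delta-1\ge\frac54+3h$ holds at $\delta=0$ and at $\delta=3\pi/8$, so by concavity it holds in between. By (3),
$$\sqrt{s(v)}\ge\frac{k-2}5(6\cos\delta-1)\ge\frac{k-2}5\Big(\frac54+3h\Big).$$
Since $(\frac54+3h)^2\ge15h$ and $k-2\ge5$, we obtain $s(v)\ge3(k-2)h$. The left side of the lemma is at most $2(k-2)h$. $\square$

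## 4. Rich vertices force slack

**Proposition 8.** $R\le20(\sigma+M)$.

The idea is as follows. Near a vertex of multiplicity $K$, the circles that miss it form nested layers, and the $j$th layer turns by at most $2\pi j$. For $j$ up to about $0.15K$, this is too little for the circles to meet at wide angles throughout the layer. The layer must then contain many narrow angles, which are detected by $s(v)$, or many non-triangular faces, which are detected by $M$. We add up these contributions while controlling how often each is counted.

### Step 1. Corridors

Let $O$ be a rich vertex, and put
$$K=k(O),\qquad J=J(O)=\lfloor3K/20\rfloor .$$
Since $7\le K<2n/3$,
$$1\le J\le\frac{K-2}5,\qquad 2J<n-K. \tag{4}$$

Use polar coordinates about $O$, with longitude $\omega$ and distance $\rho\in(0,\pi)$. The circles through $O$ form $2K$ meridians from $O$ to $-O$, which we call *rays*. The other $n-K$ circles are *transversals*. Each transversal crosses each meridian exactly once. Let
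$$\rho_1(\omega)\le\dots\le\rho_{n-K}(\omega)$$
be the distances of these crossings on the meridian $\omega$.

For $1\le j\le J$, the *$j$th corridor* is the set $\rho_j(\omega)\le\rho\le\rho_{j+1}(\omega)$. A *pinch* is a point of the corridor at which $\rho_j(\omega)=\rho_{j+1}(\omega)$. Every pinch is a vertex lying on at least two transversals.

For a transversal, let $\psi(\omega)\in(-\pi/2,\pi/2)$ be its angle with the parallel of latitude, taken positive when $\rho$ increases with $\omega$. The *opening* $a(w)$ of a pinch $w$ is $\max\psi-\min\psi$, taken over the transversals through $w$. From the definitions:

- if $w$ lies on a ray contained in the circle $C$, then $a(w)=\delta(w,C)$;
- if $w$ lies on no ray, then $a(w)$ is $\pi$ minus the gap containing the direction of the meridian, so $a(w)\ge\eta(w)$.

The next lemma is an angular version of the rotating-line and convex-chain arguments used for $k$-sets by Lovász [12] and Dey [5].

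**Lemma 9.** *The openings of the pinches of the $j$th corridor sum to at most $2\pi j$.*

*Proof.* A transversal has an equation $\cot\rho=b\cos(\omega-\omega_0)$. Hence
$$\tan\psi=\rho'/\sin\rho=b\sin(\omega-\omega_0)\sin\rho .$$
Differentiating gives $\psi'\sec^2\psi=\cos\rho\,(1+\tan^2\psi)$. Thus $\psi'=\cos\rho\le1$.

Let $\Psi(\omega)$ be the sum of $\psi$ over the $j$ transversals nearest to $O$ on the meridian $\omega$. Away from the longitudes of the pinches, $\Psi$ is well defined and smooth, and $\Psi'\le j$.

Suppose $m$ transversals pass through a pinch $w$. On nearby meridians, some fixed number $r$ of them are among the nearest $j$, where $1\le r\le m-1$. Just before the pinch these are the $r$ with largest $\psi$. Just after it they are the $r$ with smallest $\psi$. So $\Psi$ drops by at least $a(w)$. Since $\Psi$ is $2\pi$-periodic, its drops sum to at most $2\pi j$. $\square$

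### Step 2. Sites, passages and weights

Consider every circle with each of its two orientations. On an oriented circle, place one *site* on each edge and $k(v)-2$ consecutive sites at each vertex $v$. Sites on different oriented circles are regarded as distinct.

Orient each ray away from $O$. Number its sites $0,1,2,\dots$, starting with the edge that leaves $O$. Passing through a vertex $v$ crosses $k(v)-1$ transversals. So the number of an edge is the number of transversals crossed before reaching it. It follows that site $j$ of a ray is located at the edge or the pinch in which that ray meets the $j$th corridor.

The *collar* of $O$ is the set of sites numbered $1,\dots,J$ on its $2K$ rays. We will need the following fact.

> $(\ast)$ Let $e$ be an edge of a circle $C$, and let $C'\ne C$ be another circle. At most one rich vertex on $C'$ has a site at $e$ in its collar.

Indeed, such a vertex is one of the two points $\pm O$ of $C\cap C'$. The numbers of $e$ as seen from $O$ and from $-O$ sum to $n-K$, which exceeds $2J$ by (4).

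A *passage* is a triple $(O,e,F)$, where the edge $e$ carries a site of the collar of $O$, and $F$ is one of the two faces adjacent to $e$. Let $j$ be the number of that site.

Follow the $j$th corridor from $e$ into $F$, stopping at the first pinch or at the next ray, whichever comes first. The interior of the region swept out meets no circle, and its boundary lies in the union of the circles. So this region is exactly $F$. The place where we stop is the *exit* of the passage. It is a side or a corner of $F$ disjoint from $e$. We distinguish three types and assign a *cost* in $[0,1]$ to each.

| Type | Exit | Cost |
|---|---|---|
| 1 | an edge on the next ray | $1$ |
| 2 | a pinch $w$ on the next ray, which lies in the circle $C'$ | $g_+(\delta(w,C'))$ |
| 3 | a pinch $w$ on no ray | $g_+(2\eta(w))$ |

In type 2, the circle $C'$ meets $F$ only at $w$.

Define the *weight* $W_O(x)$ of a site $x$ in the collar of $O$ as follows.

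- If $x$ is on an edge $e$, then $W_O(x)$ is the sum of the costs of the two passages $(O,e,F)$.
- If $x$ is at a vertex $v$ and belongs to the circle $C$, then $W_O(x)=2g(\delta(v,C))$. This may be negative.

In both cases $W_O(x)\le2$.

**Lemma 10.** *The total weight of the collar of $O$ is at least $\frac3{10}(K-3)(K-6)$.*

*Proof.* Fix $j$ and consider the $2K$ sites numbered $j$. Their total weight is at least $4K$ minus the following deductions:

- $2a(w)/\tau$ for a site at a pinch $w$;
- $a(w)/\tau$ for a passage of type 2 with exit $w$;
- $2a(w)/\tau$ for a passage of type 3 with exit $w$.

A pinch of the $j$th corridor is the exit of at most two of these passages, one from each side. So whether or not it lies on a ray, a pinch $w$ causes deductions of at most $4a(w)/\tau$. By Lemma 9, the sites numbered $j$ have total weight at least
$$4K-\frac{8\pi j}{\tau}=4\Big(K-\frac{20}3j\Big).$$

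Write $y=3K/20=J+\theta$ with $0\le\theta<1$. Then
$$4\sum_{j=1}^J\Big(K-\frac{20}3j\Big)=\frac{40}3\big(y^2-y+\theta(1-\theta)\big)\ge\frac3{10}K\Big(K-\frac{20}3\Big).$$
For $K\ge8$ this is at least $\frac3{10}(K-3)(K-6)$. For $K=7$ the sum on the left equals $\frac43$, which exceeds the required $\frac65$. $\square$

### Step 3. Removing overlaps between collars

A site may lie in several collars. Its *owner* is the nearest rich vertex behind it, along its oriented circle, whose collar contains it. Each site has at most one owner.

Put $W_O^*(x)=W_O(x)+\frac12$ if the site $x$ is at a rich vertex, and $W_O^*(x)=W_O(x)$ otherwise. Then $W_O^*(x)\le\frac52$. We claim that
$$\sum_{x\text{ in the collar of }O}W_O(x)\ \le\sum_{x\text{ owned by }O}W_O^*(x). \tag{5}$$

Let $N$ be the number of sites of the collar of $O$ that are at rich vertices. Suppose a site $x$ of this collar is owned by $O'\ne O$. Then $O'$ lies strictly between $O$ and $x$ on a ray of $O$. So all $k(O')-2$ sites of this ray at $O'$ are in the collar of $O$, and they are counted by $N$. By (4), $O'$ owns at most $J(O')\le(k(O')-2)/5$ sites of this ray.

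Hence at most $N/5$ sites of the collar are not owned by $O$. Replacing $W_O$ by $W_O^*$ raises the sum over the collar by $N/2$. Deleting the sites not owned by $O$ then lowers it by at most $\frac52\cdot\frac N5=\frac N2$. This proves (5).

Sum Lemma 10 and (5) over all rich vertices. Each spanned line gives two vertices, so
$$\frac35R\le\sum_{O}\ \sum_{x\text{ owned by }O}W_O^*(x). \tag{6}$$

### Step 4. Bounding the owned weight

For each circle $C$ through a vertex $v$, the two orientations of $C$ have $2(k(v)-2)$ sites at $v$ in total. Each contributes at most $2h(v,C)$ to (6). So the sites at vertices contribute at most
$$\sum_v4(k(v)-2)\sum_{C\ni v}h(v,C). \tag{7}$$

Call a passage $(O,e,F)$ *owned* if $O$ owns the corresponding site at $e$. The sites on edges contribute to (6) exactly the total cost of the owned passages. Each edge carries two sites, so each pair $(e,F)$ occurs in at most two owned passages.

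**Lemma 11.** *The owned passages through a face $F$ have total cost at most*
$$6(|F|-3)+\sum_{w\text{ corner of }F}\Big(4g_+(2\eta(w))+\sum_{C':\ C'\cap F=\{w\}}g_+(\delta(w,C'))\Big).$$

*Proof.* If $|F|\ge5$, the total cost is at most $2|F|\le6(|F|-3)$.

Let $F$ be a triangle. A passage entering through $e$ exits at the opposite corner $w$. So each corner is the exit of at most two owned passages. By $(\ast)$, each pair $(w,C')$ occurs in at most one passage of type 2. The sum over corners therefore covers all the costs.

Let $F$ be a quadrilateral. It has at most eight owned passages. Let $q$ of them have type 1. Such a passage exits through the side opposite to $e$, and $O$ lies on the circle containing that side. By $(\ast)$ there is at most one for each $e$, so $q\le4$.

A corner $w$ can be an exit only for the two sides not containing it. So $w$ is the exit of at most four owned passages of type 3, and the term $4g_+(2\eta(w))$ covers them.

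By $(\ast)$, each pair $(w,C')$ occurs in at most two passages of type 2. The sum over corners covers one passage for each pair. This leaves at most $(8-q)/2$ passages of type 2 uncovered. The total uncovered cost is thus at most $q+(8-q)/2\le6$. $\square$

A vertex $v$ of multiplicity $k$ is a corner of $2k$ faces. A given circle through $v$ contains a side of four of these faces and meets the other $2k-4$ only at $v$. Also $g_+(\delta(v,C))\le h(v,C)$.

Sum Lemma 11 over all faces and add (7). Then (6) gives
$$\frac35R\ \le\ 6\sum_F(|F|-3)+\sum_v\Big(6(k(v)-2)\sum_{C\ni v}h(v,C)+8k(v)\,g_+(2\eta(v))\Big).$$
By Lemma 7, the term for $v$ is at most $6s(v)$. By (1) and (2), the right side is at most $12M+12\sigma$. This proves Proposition 8. $\square$

## 5. Proofs of the main results

### Proof of Theorem 2

Lemma 5 and Proposition 8 give
$$n^2-n-\frac83I+\frac43M+18\le20\Big(I-\frac{n^2}3-n\Big)+20M .$$
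That is, $68I+56M\ge23n^2+57n+54$. Now substitute $M=3L-I-3$. $\square$

Since $L=I+1-f$, Theorem 2 can also be written as
$$180\,I\ge168f+23n^2+57n+54. \tag{8}$$

### Known lower bounds for $f$

**Theorem A** (Abe, Yoshinaga). *Let $p\in P$ have degree $d$.*

(a) *We have $f\ge d(n+1-d)$.*

(b) *If $d\ge3$ and every line through $p$ contains at most $(n+1)/2$ points of $P$, then $f\ge\frac14\big((n+1)^2-(d-2)^2\big)$.*

These results are published in the language of line arrangements, so we give the translation. Dualise $P$ to $n$ projective lines, let $H$ be the line dual to $p$, and send another of the lines to infinity. The remaining affine arrangement has characteristic polynomial
$$\chi(t)=t^2-(n-1)t+b_2,\qquad b_2=\sum_k(k-1)t_k-(n-1)=f-n .$$

The line $H$ carries $d-1$ affine intersection points. Abe [1, Theorem 1.1(1)] proves that $\chi(d-1)\ge0$, which is (a).

For (b), let $d_1\le d_2$ be the exponents of the Ziegler restriction onto $H$, so that $d_1+d_2=n-1$. Yoshinaga [19] proves that $b_2\ge d_1d_2$, that is, $f\ge(d_1+1)(d_2+1)$. Under the hypotheses of (b), Abe [2] proves that $d_2-d_1\le d-2$. These two results are restated in [1, Theorems 2.3 and 2.8], and together they give (b).

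We also use a lemma of Payne and Wood [15, §3]. The visibility graph of $P$ has $I-L$ edges, and their lemma states that
$$I-L\ge\ell(n-\ell). \tag{9}$$

### Proof of Theorem 1

Note that $n\ge3$. If $\ell\ge2n/3$, any point off a line with $\ell$ points has degree at least $\ell\ge2n/3>cn+0.9$. If $\ell<2n/3$ and $n\le5$, Lemma 4 gives $\Delta\ge I/n\ge n/3+1>cn+0.9$.

In all other cases (8) holds. Insert $I\le n\Delta$, and $f\ge\Delta(n+1-\Delta)$ from Theorem A(a). This gives $Q(\Delta)\ge0$, where
$$Q(x)=168x^2+(12n-168)x-23n^2-57n-54 .$$
The number $c$ is the positive root of $168c^2+12c-23=0$. Hence
$$Q(cn+0.9)=(134.4\,c-46.2)\,n-69.12<0 .$$
Also $Q(0)<0$, so by convexity $Q$ is negative on $[0,\,cn+0.9]$. Therefore $\Delta>cn+0.9$. $\square$

### Proof of Corollary 3

*Part 1.* For $n\le5$ the bound follows from $\sigma\ge0$. Let $n\ge6$. We may assume that some point has degree $d\le n/2$, since otherwise $I>n^2/2$. We claim that $f\ge2n^2/9$.

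- If $\ell\ge n/3$, this follows from (9).
- If $d\ge n/3$, it follows from Theorem A(a).
- If $\ell<n/3$ and $d<n/3$, then $d\ge(n-1)/(\ell-1)>3$. Theorem A(b) gives $f\ge\frac14(n^2-n^2/9)=2n^2/9$.

Now (8) gives $180I\ge\left(\frac{112}3+23\right)n^2$, that is, $I\ge\frac{181}{540}n^2$.

*Part 2.* For $n\le5$, use $L\ge3$. Let $n\ge6$, and recall that $I\le3L$ by (1). If $\ell<2n/3$, Theorem 2 gives $204L\ge23n^2$. If $\ell\ge2n/3$, then (9) gives $2L\ge I-L\ge\frac23n(n-\ell)$, which is stronger than required. $\square$
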